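# Three atoms suffice: the decision problem for sentences with three atomic subformulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability is decidable for first-order sentences with two atomic subformulas and undecidable for those with four. We settle the remaining case: it is undecidable with three. One predicate letter and one existential quantifier suffice, without equality or function symbols, and each atom need occur only once. The result holds for both minimal prefix types, ∀∃∀\* and ∀\*∃. This completes the classification of the decision problem by quantifier prefix and number of atoms.

## 1. Introduction

Unless stated otherwise, sentences are prenex and contain no equality, constants or function symbols. The *atoms* of a sentence are its distinct atomic subformulas. Predicate letters may have any arity.

### Previous results

Lewis and Goldfarb [10] studied the decision problem for sentences with few atoms in 1973. The known results are these.

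- Satisfiability is decidable for two atoms (Dreben and Goldfarb [5]; see also [10]).
- It is undecidable for five atoms with prefix ∀∃∀\*, and for six atoms with prefix ∀\*∃ [10].
- Goldfarb [6] lowered five to four; see also [9].
- With function symbols, even the four-atom Horn form $A_1\wedge(A_2\vee\neg A_3)\wedge\neg A_4$ is undecidable (Devienne, Lebègue and Routier [3]; Hanschke and Würtz [8]).

To my knowledge, the case of three atoms has remained open, even when function symbols are allowed.

### New results

A class of sentences is a *conservative reduction class* if some computable map from all sentences into the class preserves satisfiability and finite satisfiability, in both directions. Both problems are then undecidable for the class.

In the following theorems, $A,B,C$ range over atoms with one common predicate letter.

**Theorem 1.** For each of the prefix types ∀∃∀\* and ∀\*∃, and each of the matrices
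$$(A\vee B)\wedge\neg(A\wedge B\wedge C),\qquad A\leftrightarrow\neg(B\wedge C),\qquad\text{“exactly two of }A,B,C\text{”},$$
the sentences with that prefix type and matrix form a conservative reduction class.

The second matrix has only three *occurrences* of atoms. For the prefix ∀∃∀\*, two binary clauses are also enough.

**Theorem 2.** For each of the matrices
$$(A\vee B)\wedge(\neg A\vee\neg C),\qquad (A\leftrightarrow\neg B)\wedge(B\leftrightarrow C),$$
the ∀∃∀\* sentences with that matrix form a conservative reduction class.

Theorem 1 yields two complete classifications.

**Theorem 3.** Let $\Pi$ be a set of prefixes closed under deleting quantifiers. Satisfiability for sentences with prefix in $\Pi$ and at most $k$ atoms is undecidable if and only if $k\ge3$ and $\Pi$ includes ∀∃∀\* or includes ∀\*∃.

**Theorem 4.** Let $R\subseteq\{0,1\}^3$. Satisfiability of ∀\*∃ sentences with matrix $R(A,B,C)$ is undecidable if and only if all of the following hold:

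- $R$ contains neither $000$ nor $111$;
- $R$ contains all three tuples of weight one, or all three of weight two;
- $|R|\le5$.

### Method

Our setting resembles an idea of Nakamura [13], developed for the calculus of relations. One bounds the number of occurrences and decomposes an expression into a bounded skeleton and one-hole contexts. The contexts form a monoid, and the decision problem becomes a question about that monoid. Nakamura proves his monoid finite and obtains decidability.

Here the skeleton is the Boolean matrix. The contexts are the *overlaps*: the relations saying when an instance of one atom equals an instance of another. If the number of universal quantifiers is also bounded, a finiteness argument again gives decidability (Lemma 10).

Without that bound, the outcome is different. The contexts that only match and move arguments still form a finite monoid for each arity. But as the arity grows, one element of this monoid can hold a whole program. Section 2 expresses a machine by elements of the finite monoid and a single successor context. Sections 3 and 4 pack these generators into the overlaps of three atoms.

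The arithmetic coding in Section 2 follows Minsky [12] and Conway [2]. The rule table in Section 3 is in the spirit of one-clause interpreters in logic programming [4]. Lemma 9 was suggested by wreath-product embeddings into two-generator groups [14].

## 2. From machines to rules

A *machine* is a deterministic two-counter machine started with empty counters. It accepts, rejects, or runs forever. We shall prove two propositions.

**Proposition 5.** From a machine $M$ one can compute atoms $A,B,C$ such that:

(a) if $M$ accepts, then $\forall x\forall\bar z\exists y\,[(A\vee B)\wedge\neg(A\wedge B\wedge C)]$ has no model;

(b) otherwise $\forall x\exists y\forall\bar z\,[\text{exactly two of }A,B,C]$ has a model, which can be taken finite if $M$ rejects.

**Proposition 6.** From a machine $M$ one can compute atoms $A,B,C$ such that:

(a) if $M$ accepts, then $\forall x\exists y\forall\bar z\,[(A\vee B)\wedge(\neg A\vee\neg C)]$ has no model;

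(b) otherwise $\forall x\exists y\forall\bar z\,[(A\leftrightarrow\neg B)\wedge(B\leftrightarrow C)]$ has a model, which can be taken finite if $M$ rejects.

*Deduction of Theorems 1 and 2.* Given a sentence $\varphi$, construct a machine that searches simultaneously for a refutation and for a finite model of $\varphi$. It accepts on finding a refutation and rejects on finding a finite model.

Each prefix and matrix in the theorems gives a sentence that follows from the sentence in (b) and implies the sentence in (a). We thus have a computable map into the class that preserves satisfiability in both directions and sends finitely satisfiable sentences to finitely satisfiable ones. This already proves undecidability.

By Gurevich's theorem [7] (see also [1]), a recursive class is a conservative reduction class whenever some computable map of all sentences into it preserves unsatisfiability and finite satisfiability. ∎

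### Rules

Fix two variables $x,y$. A *rule* of width $n$ is a pair $l\to r$ of $n$-tuples of variables, with repetitions allowed.

Let $D$ be a set with a function $s:D\to D$. An *instance* of the rule is the value of $(l,r)$ under an assignment satisfying $y=s(x)$. We identify a rule with its set of instances. On $\mathbb N$, $\mathbb Z$ and $\mathbb Z/N$ we take $s(d)=d+1$.

A rule is *plain* if $y$ does not occur in it. A plain rule is determined by a partition of its $2n$ positions. Under relational composition, the plain rules of width $n$ form the finite monoid mentioned above.

**Lemma 7.** From $M$ one can compute rules $t_0,\dots,t_m$ of a common width $n$, and $n$-tuples $\operatorname{start}(a,b)$ and $\operatorname{acc}(a,b)$ in two variables $a,b$, with the following properties.

1. For $i\ge1$, the rule $t_i$ is plain and its right side is a rearrangement of its left side. The left side of $t_0$ contains $x$ exactly once and does not contain $y$. Its right side is a rearrangement of the left side, with $x$ replaced by $y$.
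2. Both $\operatorname{start}$ and $\operatorname{acc}$ contain $a$ and $b$, and $\operatorname{acc}$ has exactly one more occurrence of $b$.
3. If $M$ accepts, then $\operatorname{start}(0,1)$ and $\operatorname{acc}(0,1)$ are joined by a path of instances over $\mathbb N$, each traversed in either direction.
4. If $M$ does not accept, there are a domain $D$ and a set $J\subseteq D^n$ such that:
   - $D$ is $\mathbb Z$, or $\mathbb Z/N$ with $N$ even, and $D$ is finite if $M$ rejects;
   - $c\in J\iff c'\in J$ for every instance $(c,c')$ of every $t_i$;
   - for all $a,b\in D$, $\operatorname{start}(a,b)\notin J$, and $\operatorname{acc}(a,b)\in J$ exactly when $b-a$ is odd.

*Proof.* **Step 1: affine transitions.** Let $q_0$ and $q_{\rm acc}$ be the initial and accepting states of $M$. Add a third counter that is incremented at every step. Let $K_0$ be the component of the initial configuration in the undirected transition graph.

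By determinism, two configurations in one component have a common descendant. So if $M$ does not accept, $K_0$ contains no accepting configuration. If $M$ rejects, every member of $K_0$ is an ancestor of the final configuration. A backward step lowers the third counter and changes the others by at most one, so in this case $K_0$ is finite.

Represent the counters by the exponents of $2,3,5$ in a nonzero integer. An instruction from state $p$ to state $q$, acting on the counter with prime $\pi\in\{2,3\}$, gives the following affine transitions:

- increment: $(p,k)\mapsto(q,5\pi k)$;
- successful decrement: $(p,\pi k)\mapsto(q,5k)$;
- successful zero test: $(p,\pi k+\rho)\mapsto(q,5\pi k+5\rho)$, for each $0<\rho<\pi$.

Each has the form
$$(p,\alpha k+\beta)\mapsto(q,\alpha'k+\beta'),\tag{1}$$
where $\alpha,\alpha'$ are positive divisors of $30$ and $\beta,\beta'\ge0$.

Let $K_1$ be the set of pairs $(q,u)$, with $u\in\mathbb Z\setminus\{0\}$, that represent members of $K_0$. For every $k\in\mathbb Z$, the two sides of (1) are both in $K_1$ or both outside it. Indeed, either both integers are zero, or the sides represent consecutive configurations.

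If $M$ rejects, choose $e$ larger than every counter value in $K_0$. Then membership of $(q,u)$ in $K_1$ depends only on $q$ and $u\bmod 30^e$.

**Step 2: two registers.** Introduce a new state $q_s$, and a new state $\ell$ for each transition (1). On configurations $(\text{state};u,v)$, allow the following undirected moves for all $u,v$:
$$(q_s;u,v)\sim(q_0;u+1,v),\qquad(q_{\rm acc};u,v)\sim(q_{\rm acc};u+1,v),$$
$$(p;u+\beta,0)\sim(\ell;u,\beta'),\qquad(\ell;u+\alpha,v)\sim(\ell;u,v+\alpha'),\qquad(\ell;0,v)\sim(q;v,0).$$
The last three simulate (1). So if $M$ accepts, $(q_s;0,0)$ is connected to $(q_{\rm acc};1,0)$ over $\mathbb N$.

Suppose $M$ does not accept. Define a set $K$ of configurations over $\mathbb Z$:

- for a state $q$ of $M$, put $(q;u,v)\in K$ iff $(q,u)\in K_1$;
- put $(q_s;u,v)\in K$ iff $(q_0,u+1)\in K_1$;
- put $(\ell;u,v)\in K$ iff, for some $k\in\mathbb Z$,
$$\big[v=\alpha'k+\beta'\text{ and }(p,u+\alpha k+\beta)\in K_1\big]\quad\text{or}\quad\big[u=\alpha k\text{ and }(q,v+\alpha'k)\in K_1\big].$$

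Each alternative is invariant under the move from $\ell$ to $\ell$. At $(\ell;u,\beta')$, the first alternative says that $(p,u+\beta)\in K_1$, and the second implies the first by (1). At $(\ell;0,v)$, the second says that $(q,v)\in K_1$, and the first implies the second.

Thus $K$ is a union of components. It contains $(q_s;0,0)$ and no configuration with state $q_{\rm acc}$. If $M$ rejects, $K$ has period $30^{e+1}$ in both registers, and we pass to $D=\mathbb Z/30^{e+1}$. Otherwise we keep $D=\mathbb Z$.

Using fresh intermediate states, subdivide each move into *elementary* moves and their inverses. There are three kinds:

- increment: $(p;u,v)\to(q;u+1,v)$;
- swap: $(p;u,v)\to(q;v,u)$;
- test: $(p;0,v)\to(q;0,v)$.

For example, the move into $\ell$ consists of a swap, a test, $\beta'$ increments, a swap and $\beta$ inverse increments. Paths over $\mathbb N$ remain over $\mathbb N$.

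Elementary moves are partial injections. Hence the new intermediate configurations form disjoint paths, each attached to at most two old configurations. If a path is attached to two, these are related by the original move. So $K$ extends to a union of components of the subdivided system over $D$.

**Step 3: tuples.** A *label* is a state or an elementary increment instruction. For a label $\lambda$, let $[\lambda]$ be the tuple indexed by labels that has $b$ at $\lambda$ and $a$ elsewhere. Write
$$\langle\lambda;u,v\rangle=(a,a,b,[\lambda],u,v),\qquad\langle\lambda;u,v\rangle'=(a,b,a,[\lambda],u,v).$$
With $\bar z$ a tuple of distinct variables indexed by labels, let
$$t_0:\quad(a,a,b,\bar z,x,v)\to(a,b,a,\bar z,y,v).$$
The plain rules are:

- $\langle p;u,v\rangle\to\langle q;v,u\rangle$ for a swap from $p$ to $q$;
- $\langle p;a,v\rangle\to\langle q;a,v\rangle$ for a test from $p$ to $q$;
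- $\langle p;u,v\rangle\to\langle\iota;u,v\rangle$ and $\langle\iota;u,v\rangle'\to\langle q;u,v\rangle$ for an increment $\iota$ from $p$ to $q$.

Put $\operatorname{start}=\langle q_s;a,a\rangle$ and $\operatorname{acc}=\langle q_{\rm acc};b,a\rangle$. Properties 1 and 2 hold by inspection. Taking $a=0$ and $b=1$ gives property 3.

For property 4, put $(\iota;u,v)\in K$ iff $(p;u,v)\in K$, where $p$ is the source of $\iota$. For $a,b\in D$ with $b-a$ odd, call
$$\langle\lambda;a+u,a+v\rangle\quad\text{and}\quad\langle\lambda;a+u+1,a+v\rangle'$$
*codes* of $(\lambda;u,v)$. The first three entries of a code determine $a$, $b$ and whether it is primed. The remaining entries then determine $(\lambda;u,v)$. Let $J$ be the set of codes of configurations outside $K$.

Consider an instance of a rule.

- If $b-a$ is even, neither side is a code.
- If $b-a$ is odd and the rule is plain, the sides code configurations that are both in $K$ or both outside it.
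- If $b-a$ is odd and the rule is $t_0$, either both sides code the same configuration, or neither is a code.

So $J$ is invariant. The claims about $\operatorname{start}$ and $\operatorname{acc}$ follow from $(q_s;0,0)\in K$ and the absence of $q_{\rm acc}$ from $K$. ∎

## 3. Proof of Proposition 5

### 3.1 A reachability problem

Let $w=n+2$, and write $\gamma(x,y)=(x,y,x,\dots,x)$, a tuple of length $w$. Let $\mathcal S$ consist of the following rules of width $w$, where $g$ is a new variable:

- the identity rule $(g,g,\bar z)\to(g,g,\bar z)$;
- $(g,g,l)\to(g,g,r)$ and $(g,g,r)\to(g,g,l)$, for each rule $l\to r$ of Lemma 7;
- the entry rule $(x,\dots,x)\to(x,x,\operatorname{start}(x,y))$;
- the exit rule $(x,x,\operatorname{acc}(x,y))\to\gamma(x,y)$.

Every left side begins with two equal entries. The system has two further properties.

**(S1)** If $M$ accepts, then for every $(D,s)$ and every $o\in D$, a directed path of instances leads from $(o,\dots,o)$ to $\gamma(o,s(o))$.

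To see this, map the path of Lemma 7(3) into $D$ by $i\mapsto s^i(o)$, and add the entry and exit steps.

**(S2)** If $M$ does not accept, take $D,J$ from Lemma 7(4) and put
$$I=\{(g,g,c):g\in D,\ c\in D^n\setminus J\}.$$
Then $I$ contains all constant tuples and is closed under forward application of $\mathcal S$.

The claims about constant tuples and the entry rule hold because $\operatorname{start}(a,b)\notin J$, including when $a=b$. The exit rule has no instance starting in $I$, because $\operatorname{acc}(a,a+1)\in J$. The other rules preserve $I$ because $J$ is invariant.

### 3.2 Packing all rules into one implication

The *record* of a rule $l\to r$ is the tuple $(l,r,x,y)$. A *row* is the value of the record of a rule of $\mathcal S$ under an arbitrary assignment, which need not satisfy $y=s(x)$. Thus $(c,d)$ is an instance of a rule of $\mathcal S$ exactly when $(c,d,e,s(e))$ is a row for some $e$.

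Let $\Theta$ be the concatenation of all the records, with the identity rule first. Rename its variables so that they are all new and different records share none. Take further new variables as follows:

- a tuple $\tau$ of distinct variables, as long as $\Theta$ and divided into blocks in the same way;
- tuples $L=(L_1,L_1,L_3,\dots,L_w)$ and $R=(R_1,\dots,R_w)$;
- single variables $p,q,k,x',y'$.

Let $\tau_0$ be the first block of $\tau$, and let $\operatorname{rot}\tau$ be the result of moving that block to the end. Write $\bar k$ for $(k,\dots,k)$ of whatever length is needed, and similarly $\bar o$ for an element $o$.

Define four tuples, each with three parts of lengths $|\Theta|$, $2w+4$ and $w$:
$$\begin{aligned}
U&=(\Theta;\ L,R,p,q,p,q;\ \gamma(x',y')),& V&=(\tau;\ \bar k;\ L),\\
U^+&=(\bar k;\ \tau_0,x',y';\ \gamma(x,y)),& V^+&=(\operatorname{rot}\tau;\ \bar k;\ R).
\end{aligned}$$
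The variables $x,y$ occur only in $U^+$. Let $\bar v$ list all the other variables. Each of them occurs in $U$ or $V$.

For a predicate letter $T$, put
$$\mathsf{Prem}:\quad U=V\ \vee\ (\neg T(U)\wedge T(V)),\qquad\qquad\mathsf{Conc}:\quad\neg T(U^+)\wedge T(V^+).$$
Equality appears only in this auxiliary formula.

**Lemma 8.**

(a) If $M$ accepts, then $\forall x\forall\bar v\exists y\,(\mathsf{Prem}\to\mathsf{Conc})$ has no model.

(b) Otherwise there is a relation $T$ on the domain $D$ of (S2) such that $\mathsf{Prem}\to\mathsf{Conc}$ holds under every assignment with $y=x+1$. Under these assignments, the truth value of $\mathsf{Conc}$ depends only on the values of $U$ and $V$.

*Proof.* (a) Suppose $(D,T)$ is a model, and fix $o\in D$. In each assignment below, all unmentioned universal variables have value $o$.

For $e\in D$, assign $x=e$. Then $U=V$. Choose a witness for $y$ and call it $s(e)$. We obtain
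$$\neg T(\bar o;\bar o;\gamma(e,s(e))).\tag{2}$$

Call a tuple a *table* if it is a cyclic block rotation of a value of $\Theta$. If we give $\Theta$ and $\tau$ the same value $\theta$, then $U=V$. Hence $T(\operatorname{rot}\theta;\bar o;\bar o)$ holds for every value $\theta$ of $\Theta$.

Now suppose $T(\theta;\bar o;\bar o)$ holds for some tuple $\theta$, and let $e\in D$. Assign $\tau=\theta$, $x'=e$ and $y'=s(e)$. By (2), $\mathsf{Prem}$ holds. So for some $y_0\in D$,
$$T(\operatorname{rot}\theta;\bar o;\bar o)\qquad\text{and}\qquad\neg T(\bar o;\ \theta_0,e,s(e);\ \gamma(o,y_0)).\tag{3}$$
Iterating the first assertion shows that $T(\theta;\bar o;\bar o)$ holds for every table $\theta$. In particular, $T(\bar o;\bar o;\bar o)$ holds.

Let $(c,d)$ be an instance of a rule of $\mathcal S$ over $(D,s)$. Some table has first block $(c,d,e,s(e))$ for some $e$. By (3), there is $y_0$ with
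$$\neg T(\bar o;\ c,d,e,s(e),e,s(e);\ \gamma(o,y_0)).$$
Since $c_1=c_2$, we may assign $L=c$, $R=d$, $p=e$, $q=s(e)$ and $y'=y_0$. This makes $T(U)$ false, and so gives
$$T(\bar o;\bar o;c)\ \Longrightarrow\ T(\bar o;\bar o;d).$$
By (S1), we reach $T(\bar o;\bar o;\gamma(o,s(o)))$. This contradicts (2).

(b) Define $T$ on a tuple $(\theta;\ c,d,g,h,g',h';\ z)$, where $c,d,z\in D^w$, as follows.

- If $z_1=z_2$, then $T$ is **true** iff $z\in I$ and every block of $\theta$ is a row.
- If $z_1\ne z_2$, then $T$ is **false** iff $z_2=z_1+1$ and the following implication holds:
$$(g,h)=(g',h')\ \text{ and }\ c\in I\quad\Longrightarrow\quad d\in I.\tag{4}$$

Take an assignment with $y=x+1$. Since $x+1\ne x$, the statement $\neg T(U^+)$ is equivalent to (4) for the tuple $(\tau_0,x',y')$. It therefore does not depend on $x$. This proves the last claim of (b).

Suppose $U=V$. Then $\tau$ is a value of $\Theta$ and $R$ is constant, so $T(V^+)$ holds. The block $\tau_0$ is a row of the identity rule, so (4) holds for $(\tau_0,x',y')$. Hence $\mathsf{Conc}$ holds.

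Suppose instead that $\neg T(U)\wedge T(V)$. From $T(V)$ we get that $L\in I$ and that all blocks of $\tau$ are rows. If $x'=y'$, then $\gamma(x',y')$ is constant and $T(U)$ is true, contrary to assumption. So $x'\ne y'$, and $\neg T(U)$ gives $y'=x'+1$ and $R\in I$. Thus $T(V^+)$ holds.

Finally, write $\tau_0=(c,d,g,h)$. If $(g,h)=(x',y')$, then $h=g+1$, so $(c,d)$ is an instance of a rule of $\mathcal S$. By (S2), condition (4) holds for $(\tau_0,x',y')$. Hence $\neg T(U^+)$. ∎

### 3.3 Expressing the implication with three atoms

Juxtaposition denotes concatenation of tuples. Take disjoint tuples of new, distinct universal variables: $f_1,f_2,f_3$ of length $2|U|$, and $e_1,e_2$ of length $6|U|$. Define
$$\begin{aligned}
A&=P(f_1,\ f_2,\ e_1,\ e_1),\\
B&=P(f_2,\ f_3,\ e_2,\ e_2),\\
C&=P(V^+V^+,\ U^+U^+,\ f_1f_2f_3,\ UU\,UV\,VV).
\end{aligned}$$
Let $\bar z$ list all their variables other than $x,y$.

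*Proof of Proposition 5(a).* Suppose the sentence has a model with domain $D$. Define a digraph on $D^{2|U|}$ by putting an edge $g\to h$ whenever $P(g,h,e,e)$ is false for some $e$. The clause $A\vee B$ says that no vertex has both an incoming and an outgoing edge. In particular, there are no loops.

Let $T(u)$ mean that $uu$ has an outgoing edge. Take an assignment to $x,\bar v$ satisfying $\mathsf{Prem}$, and let $u,v$ be the values of $U,V$.

Neither $uu\to uv$ nor $uv\to vv$ is an edge. If $u=v$, this is because there are no loops. If $\neg T(u)\wedge T(v)$, it is because $uu$ has no outgoing edge and $vv$ has no incoming edge.

Set $(f_1,f_2,f_3)=(uu,uv,vv)$ and choose $e_1,e_2$ arbitrarily. Then $A$ and $B$ are true, so $C$ is false for some $y$. The last two blocks of $C$ are equal, so $V^+V^+\to U^+U^+$ is an edge. Hence $T(V^+)$ and $\neg T(U^+)$.

We have obtained a model of $\forall x\forall\bar v\exists y\,(\mathsf{Prem}\to\mathsf{Conc})$, contradicting Lemma 8(a). ∎

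*Proof of Proposition 5(b).* Take $D,T$ from Lemma 8(b), and always set $y=x+1$. Call $(u,v)$ *bad* if it is the value of $(U,V)$ under an assignment making $\mathsf{Conc}$ false. Such an assignment also makes $\mathsf{Prem}$ false. So for a bad pair, $u\ne v$, and $\neg T(u)$ implies $\neg T(v)$.

Define a digraph on $D^{2|U|}$ with exactly these edges:

- $vv\to uu$, whenever $T(v)$ and $\neg T(u)$;
- $uu\to uv$, whenever $(u,v)$ is bad and $T(u)$;
- $uv\to vv$, whenever $(u,v)$ is bad and $\neg T(u)$.

A vertex $uu$ has an outgoing edge only if $T(u)$, and an incoming edge only if $\neg T(u)$. A vertex $uv$ with $u\ne v$ lies on at most one edge, which is not a loop. So no vertex has both an incoming and an outgoing edge.

Define $P$ by two cases.

- $P(g,h,e,e)$ is true iff $g\to h$ is not an edge.
- If $f_1f_2f_3\ne e$, then $P(g,h,f_1f_2f_3,e)$ is true iff $f_1\to f_2$ or $f_2\to f_3$ is an edge.

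Under every assignment, at most one of $A,B$ is false. It remains to show that $C$ is true exactly when one of them is false. If the last two blocks of $C$ differ, this is the definition of $P$.

Otherwise $(f_1,f_2,f_3)=(uu,uv,vv)$, where $u,v$ are the values of $U,V$. Now $C$ is false iff $V^+V^+\to U^+U^+$ is an edge, that is, iff $\mathsf{Conc}$ holds.

If $\mathsf{Conc}$ fails, then $(u,v)$ is bad, so one of $A,B$ is false. If $\mathsf{Conc}$ holds, then $(u,v)$ is not bad, by the last claim of Lemma 8(b). Then neither $uu\to uv$ nor $uv\to vv$ is an edge; when $u=v$, this is because there are no loops. So $A$ and $B$ are both true. ∎

This completes the proof of Theorem 1.

## 4. Proof of Proposition 6

### 4.1 A parity problem

To the rules of Lemma 7, add the plain rule $\operatorname{start}(a,b)\to\operatorname{acc}(a,b)$ and two copies of the identity rule of width $n$. Renumber the plain rules as $t_1,\dots,t_m$, with $t_1$ and $t_m$ the identities. Each plain rule has the same variables on both sides.

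A map into $\mathbb Z/2$ is *preserved* by a rule if it agrees on the two sides of every instance. It is *flipped* if it differs on them. A *colouring* is a map $\chi:D^n\to\mathbb Z/2$ flipped by $t_0$ and preserved by $t_1,\dots,t_m$. Write $\Sigma c$ for the sum of the entries of $c$, modulo 2.

If $M$ does not accept, then $\chi(c)=\Sigma c+\mathbf 1_J(c)$ is a colouring over the domain of Lemma 7(4). For the old rules this follows from properties 1 and 4. Along $\operatorname{start}\to\operatorname{acc}$, both summands change by $b-a$ modulo 2.

If $M$ accepts, there is no colouring over $\mathbb N$. Indeed, $\chi(c)+\Sigma c$ would be preserved by all the old rules, so it would agree on $\operatorname{start}(0,1)$ and $\operatorname{acc}(0,1)$. But $\chi$ agrees on these tuples, while $\Sigma$ differs.

### 4.2 Two generators

Consider tuples made of $4m$ blocks of width $n$, numbered from $0$. Define two rules.

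- $G$ sends $(c_0,\dots,c_{4m-1})$ to $(c',c_0,\dots,c_{4m-2})$, provided $(c_{4m-1},c')\in t_0$.
- $H$ fixes the first $2m$ blocks. Simultaneously for $i=1,\dots,m$, it replaces the contents $(c,c')$ of blocks $p_i=2m+2i-2$ and $p_i+1$ by $(d,d')$, provided $(c,d')\in t_i$ and $(d,c')\in t_i$.

These are rules, obtained by writing copies of the $t_i$ on disjoint variables. The rule $H$ is plain, has the same variables on both sides, and defines a symmetric relation.

Call $F:D^{4mn}\to\mathbb Z/2$ *admissible* if it is flipped by $G$ and preserved by $H$.

**Lemma 9.** A colouring over $D$ yields an admissible map over $D$. An admissible map over $\mathbb N$ yields a colouring over $\mathbb N$.

*Proof.* Given $\chi$, take $F(c_0,\dots,c_{4m-1})=\sum_j\chi(c_j)$.

Conversely, let $F$ be admissible over $\mathbb N$. Let $o$ be the zero block. Then $(o,o)\in t_i$ for all $i\ge1$, and $(o,o')\in t_0$ for some $o'$.

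For $0\le j\le p<4m$, let $[j,p,c]$ be the tuple with $o'$ in the first $j$ blocks, $c$ in block $p$, and $o$ elsewhere. Put $\chi_d(c)=F[0,d,c]$. For $p<4m-1$, the rule $G$ sends $[j,p,c]$ to $[j+1,p+1,c]$. Hence
$$F[j,p,c]=\chi_{p-j}(c)+j.$$

If $i\ge 1$, $(c,c')\in t_i$ and $0\le j\le2m$, then $H$ relates $[j,p_i,c]$ to $[j,p_i+1,c']$. Therefore
$$\chi_d(c)=\chi_{d+1}(c')\qquad\text{for }2i-2\le d\le2m+2i-2.\tag{5}$$
The identity $t_1$ gives $\chi_0=\dots=\chi_{2m+1}$. The identity $t_m$ gives $\chi_{2m-2}=\dots=\chi_{4m-1}$. So all the $\chi_d$ are one map $\chi$, and by (5) it is preserved by $t_1,\dots,t_m$.

Finally, if $(c,c')\in t_0$, then $G$ sends $[0,4m-1,c]$ to $[0,0,c']$. So $\chi$ is flipped by $t_0$. ∎

### 4.3 The generators as overlaps

Let $\bar u$ be a tuple of $4mn$ distinct variables, not containing $y$, with $x$ in the position that it occupies on the left side of $G$.

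Build two tuples $\alpha,\alpha'$ as follows. Whenever position $i$ on the left of $G$ and position $j$ on the right carry the same variable, append $u_i$ to $\alpha$ and $u_j$ to $\alpha'$. Then append $y$ to $\alpha$ and $u_j$ to $\alpha'$, where $j$ is the position of $y$ on the right of $G$.

Every variable of $G$ other than $x,y$ occurs on both sides. So, evaluating $y$ as $x+1$,
$$(c,c')\in G\iff\alpha(c)=\alpha'(c').$$
The same construction without the last step gives $\eta,\eta'$ with
$$(c,c')\in H\iff\eta(c)=\eta'(c').$$
Each of $\alpha',\eta,\eta'$ contains every variable of $\bar u$.

With disjoint tuples $\bar p,\bar q,\bar r$ of new, distinct universal variables, put
$$A=P(\alpha',\alpha',\bar p),\qquad B=P(\alpha,\bar q,\eta),\qquad C=P(\bar r,\alpha,\eta').$$
Let $A_c$ be the set of argument tuples of $A$ when $\bar u=c$, $y=x+1$, and $\bar p,\bar q,\bar r$ vary. Define $B_c$ and $C_c$ likewise. Then:

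- the sets $A_c$ are pairwise disjoint, as are the sets $B_c$ and the sets $C_c$;
- $B_c$ meets $A_{c'}$ iff $(c,c')\in G$;
- $C_c$ meets $A_{c'}$ iff $(c,c')\in G$;
- $B_c$ meets $C_{c'}$ iff $(c,c')\in H$.

*Proof of Proposition 6(b).* By §4.1 and Lemma 9, there is an admissible $F$ over $D$, and $D$ is finite if $M$ rejects. Give $P$ the value $F(c)$ on $A_c$ and the value $1-F(c)$ on $B_c\cup C_c$. Make it false elsewhere. The list of overlaps shows that this is consistent. It makes $(A\leftrightarrow\neg B)\wedge(B\leftrightarrow C)$ true whenever $y=x+1$. ∎

*Proof of Proposition 6(a).* Suppose there is a model. Choose a Skolem function $s$ and an element $d$, and pull $P$ back along $i\mapsto s^i(d)$. This gives a model over $\mathbb N$ in which $y=x+1$ is a witness. Let $S(c)$ be the nonempty set of truth values that $P$ takes on $A_c$.

If $0\in S(c)$, the clause $A\vee B$ makes $P$ true throughout $B_c$. So $1\in S(c')$ whenever $(c,c')\in G$. If $(c,c')\in H$, then $P$ is true somewhere on $C_{c'}$, and the other clause gives $S(c')=\{0\}$.

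Dually, if $1\in S(c)$, then $P$ is false throughout $C_c$. So $0\in S(c')$ whenever $(c,c')\in G$, and $S(c')=\{1\}$ whenever $(c',c)\in H$.

Since $H$ is symmetric, $S(c)$ and $S(c')$ are the same singleton for every $(c,c')\in H$.

The relation $G$ is a partial injection that increases the sum of the entries by one. It therefore partitions $\mathbb N^{4mn}$ into directed paths, each with a first vertex. Choose $F(c)\in S(c)$ at each first vertex, and alternate the value along the path. Then $F(c)\in S(c)$ everywhere, so $F$ is admissible. By Lemma 9 there is a colouring over $\mathbb N$, contradicting §4.1. ∎

## 5. The classifications

We use three known decidability results for satisfiability:

- sentences with at most two atoms [5, 10];
- sentences with prefix ∃\*∀\* (Bernays and Schönfinkel; see [1]);
- sentences with prefix ∃\*∀\*∃\* whose matrix is a conjunction of clauses with at most two literals (Maslov [11]).

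The next fact is also known [10]. We include a proof because it is the finiteness side of the decomposition into skeleton and overlaps.

**Lemma 10.** For fixed $k,n$, satisfiability is decidable for sentences with at most $k$ atoms and at most $n$ universal quantifiers.

*Proof.* Skolemize. By Herbrand's theorem, satisfiability depends only on the Boolean function of the matrix and on the overlaps $\{(\sigma,\sigma'):A_i\sigma=A_j\sigma'\}$ between ground substitutions.

For atoms with the same predicate letter, the overlap is defined by equations in at most $2n$ unknowns, one equation per argument position. Process them in turn by unification. An equation not implied by the earlier ones either eliminates an unknown or makes the system unsolvable. So at most $2n+1$ positions determine each overlap.

Delete all positions needed by no overlap, and then all vacuous quantifiers. The result is equisatisfiable and has arities at most $k^2(2n+1)$. Up to renaming and propositional equivalence there are finitely many such sentences, so a finite table decides them. ∎

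*Proof of Theorem 3.* Theorem 1 gives the undecidable cases, and the case $k\le2$ is decidable.

In the remaining cases, choose $n$ such that neither $\forall\exists\forall^n$ nor $\forall^n\exists$ belongs to $\Pi$. A prefix in $\Pi$ is either of the form ∃\*∀\*, or contains an ∃ preceded by a ∀. In the second case, there are fewer than $n$ universal quantifiers on each side of that ∃. So either the Bernays–Schönfinkel theorem or Lemma 10 applies. ∎

*Proof of Theorem 4.* Suppose the three conditions hold. By complementing $P$ and permuting the atoms, we may assume that $R$ contains every tuple of weight two and omits $001$. Then $R(A,B,C)$ follows from “exactly two” and implies $(A\vee B)\wedge\neg(A\wedge B\wedge C)$. Proposition 5 gives undecidability.

If $R$ contains a constant tuple, a constant interpretation of $P$ satisfies every sentence. Assume from now on that it contains none.

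Suppose the second condition fails. Among any three distinct members of $R$, exactly two have the same weight. By symmetry, take these to be $100$ and $010$. The third is $110$, $101$ or $011$, and the coordinatewise majority is respectively $110$, $100$ or $010$. So $R$ is closed under majority, and is therefore definable by clauses with at most two literals. Maslov's theorem applies.

The last case is $|R|=6$, where $R$ means “not all equal”. If the existential variable $y$ occurs in no atom, the sentence is universal and its satisfiability is decidable. Otherwise Skolemize $y$ as $f(\bar x)$, where $\bar x$ lists all universal variables. A ground instance of an atom containing $y$ determines the substitution $\sigma$, since $f(\bar x)\sigma$ is its unique deepest argument term.

- Suppose some atom, say $A$, does not contain $y$. For each $\sigma$, give the $\sigma$-instances of the atoms containing $y$ the truth value opposite to that of $A\sigma$. Make all other ground atoms false. This is a well-founded definition, because the arguments of $A\sigma$ are shallower than $f(\bar x)\sigma$. It yields a model.
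- Suppose all three atoms contain $y$. Then different substitutions involve disjoint sets of ground atoms. The sentence is satisfiable exactly when the three Skolemized atoms have no common unifier, which is decidable. ∎
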